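\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\osc}{\mathrm{osc}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Ultimate Signs of Holonomic Sequences of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

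\begin{document}
\maketitle

\begin{abstract}
Hagihara and Kawamura classified the ultimate signs, that is, the eventually periodic sign patterns, of the solutions of second-order linear recurrences with rational function coefficients. We remove the restriction on the order. For every recurrence we determine exactly which ultimate signs occur. We also describe how they divide the space of initial values, outside an explicit set of lower dimension. This set is empty in order two, whereas in order three the partition inside it can fail to be semialgebraic. For coefficients in $\Q(x)$ we find all possible lengths of shortest ultimate signs in each order. We give a partial algorithm that, for every recurrence, computes the ultimate sign or reports its absence for all initial values outside a hypersurface. Finally, we settle a conjecture of Hagihara on third-order recurrences.
\end{abstract}

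\section{Introduction}

Write $\N=\{0,1,2,\dots\}$. A sequence $f\in\R^\N$ is \emph{holonomic} of order $r$ when it obeys a recurrence
\begin{equation}\label{eq:rec}
f(n+r)=P_{r-1}(n)f(n+r-1)+\dots+P_0(n)f(n)
\end{equation}
with $P_0,\dots,P_{r-1}\in\R(x)$. Taylor coefficients of many special functions are of this kind, as are many binomial sums, so a large number of inequalities are statements about the signs of such sequences. We assume throughout that no $P_i$ has a pole in $\N$ and that $P_0$ has no zero in $\N$. For $P_0\ne0$ this is achieved by shifting the index. The solutions then form an $r$-dimensional space $V$, which we identify with the space $\R^r$ of \emph{initial values} $(f(0),\dots,f(r-1))$.

\begin{definition}[\cite{HK25}]
A word $(s_0,\dots,s_{\ell-1})$ over $\{+,-,0\}$ is an \emph{ultimate sign} of $f$ at $N$ if $\sgn f(n)=s_{n\bmod\ell}$ whenever $n\ge N$. An ultimate sign of $f\in V$ is \emph{stable} if it is shared by all solutions in a neighbourhood of $f$.
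\end{definition}

The \emph{Ultimate Sign Problem} \cite{NOW21} asks for such a word and index, given the recurrence and the initial value. It contains the Positivity and Ultimate Positivity Problems. Its computability is open even for $r=2$, and also for constant coefficients \cite{OW14}.

For $r=2$, Hagihara and Kawamura \cite{HK25}, building on \cite{NOW21,KKL21}, listed the ultimate signs of every recurrence and described the resulting partition of $\R^2$. They also gave a partial algorithm that halts exactly on the solutions with a stable ultimate sign. For $r\ge3$, the results known to us concern the sign $(+)$ and restrict the coefficients. Ibrahim and Salvy \cite{IS24} decide positivity outside a hyperplane when there is a unique and simple dominant characteristic root (see also \cite{Li26}). Ibrahim \cite{Ibr25} allows several simple dominant roots under further hypotheses. Most recently, Hagihara \cite{Hag26} treated a class of third-order recurrences that includes multiple dominant roots.

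Our first contribution extends the classification of \cite{HK25} to all recurrences of all orders. We determine the set of ultimate signs (Corollary~\ref{cor:S}) and the partition of $V$ (Theorem~\ref{thm:main}). The partition is left undetermined only on the set of what we call tangent solutions. This set has dimension less than $r$, and it is empty when $r\le2$. In order three we examine it further and show that the partition need not be semialgebraic there (Theorem~\ref{thm:three}). We also extend the list $1,2,3,4,6,8,12$ of lengths in \cite{HK25} to an exact list for every order (Corollary~\ref{cor:length}).

Our second contribution is a partial algorithm that needs no hypothesis on the order or the characteristic roots (Theorem~\ref{thm:alg}). For each recurrence it solves the Ultimate Sign Problem, and hence the Positivity Problem, for all initial values outside a hypersurface. We do not obtain a total algorithm, and we make no claim about efficiency.

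As an application, we show that the sufficient conditions of \cite{Hag26} for a stable ultimate sign $(+)$ are also necessary, as conjectured there, on the whole range where their thresholds are defined (Theorem~\ref{thm:threshold}). Outside that range the conjecture fails.

\paragraph*{Related work}
We start from the classical formal solutions of \eqref{eq:rec}. That they are asymptotic to true solutions goes back to Birkhoff and Trjitzinsky \cite{BT33}; see also Immink \cite{Imm84}. This alone does not classify signs. A formal solution may vanish on a residue class, and the sign there of a true solution asymptotic to it may then be decided by a much smaller solution. We therefore construct a correspondence that respects residue classes (Lemma~\ref{lem:sum}). It combines Baer's criterion with two standard tools: Levinson's fixed-point argument, in the discrete form of \cite{BL87}, and the solvability of equations in flat functions, familiar from the asymptotic theory of differential equations.

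Reading signs from a function on a torus is a technique from the constant-coefficient case \cite{BG07,OW14}, where stable instances were studied by Neumann \cite{Neu21}. Effective asymptotics for sequences whose generating functions have regular dominant singularities, with applications to positivity, appear in \cite{vdH21,DMM22}.

\section{Results}

The results are expressed through formal solutions, which depend only on the coefficients of \eqref{eq:rec}. Let $\Alg$ be the field of real algebraic numbers.

\begin{definition}
An \emph{exponential part} is a sequence, defined on the positive integers, of the form
\[
E(x)=\Gamma(x)^{\mu}\,\lambda^{x}\,e^{A(x)}\,x^{\ii\beta}\qquad(\mu\in\Q,\ \lambda\in\C\setminus\{0\},\ \beta\in\R),
\]
where $A(x)=\sum a_qx^q$ is a finite sum over rationals $0<q<1$ with $a_q\in\C$. Its \emph{phase} is the exponential part $E/|E|$. A phase is \emph{periodic} if it equals $\zeta^x$ for a root of unity $\zeta$, and \emph{oscillating} otherwise.

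Let $\K$ be the ring of formal sums $\sum c_{\gamma,l}\,x^\gamma\log^lx$, with $c_{\gamma,l}\in\C$, $\gamma\in\R$ and $l\in\N$, in which only finitely many terms have $\gamma$ above any given bound. A \emph{formal sequence} is an element of $\mathcal U=\bigoplus_E E\K$.
\end{definition}

The ring $\mathcal U$ contains $\C(x)$, by expansion at infinity, and carries complex conjugation. It also carries the shift $\sigma$: substitute $x+1$ for $x$, and expand $E(x+1)/E(x)$, $(1+1/x)^\gamma$ and $\log(1+1/x)$ in decreasing powers of $x$. So we can speak of \emph{formal solutions} of \eqref{eq:rec}. The shift preserves each $E\K$, and hence each component of a formal solution is a formal solution.

\begin{fact}[{\cite{Bir30,Tur60}; see \cite[Chapter~6]{vdPS97} and \cite[\S2.4]{Kau23}}]\label{fact}
Let $P_0,\dots,P_{r-1}\in\C(x)$ and $P_0\neq0$. Then \eqref{eq:rec} has formal solutions $\hat y_k=E_ku_k$, $k=1,\dots,r$, with $u_k\in x^{\gamma_k}\C[[x^{-1/p}]][\log x]$ for some $\gamma_k\in\R$ and some integer $p\geq1$, such that
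\[
\det(\sigma^i\hat y_k)_{0\le i<r,\,1\le k\le r}\ne0 .
\]
If $\mu_k,\lambda_k$ are the parameters of $E_k$, then the $\lambda_kx^{\mu_k}$ are the leading terms of the $r$ roots $t(x)$ of $t^r-P_{r-1}(x)t^{r-1}-\dots-P_0(x)$. If the $P_i$ lie in $\Alg(x)$, then all parameters and coefficients can be taken algebraic, and the $\hat y_k$ can be computed to any order.
\end{fact}

We shall see that the $\hat y_k$ span all formal solutions.

A \emph{monomial} is a function $g=|E|\,x^\gamma\log^lx$. Monomials are totally ordered by growth; we write $g\prec g'$ for $g=o(g')$. A \emph{trigonometric sum} is a finite $\C$-linear combination of phases. Every formal sequence can be written uniquely as $\sum_gT_g\,g$ with trigonometric sums $T_g$. If it is non-zero, the largest $g$ with $T_g\ne0$ is its \emph{leading monomial}, and that $T_g$ is its \emph{leading coefficient}.

\subsection{Ultimate signs}

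Let $\hat V$ be the space of real, that is, conjugation-invariant, formal solutions. Separating periodic from oscillating phases gives
\[
\hat V=\hat V_\per\oplus\hat V_\osc,\qquad \hat f=\hat f_\per+\hat f_\osc .
\]
An oscillating phase differs from its conjugate, so $\dim\hat V_\osc$ is even. Let $\tau$ be the least common multiple of the orders of the periodic phases of $E_1,\dots,E_r$, with $\tau=1$ if there are none. For $0\le j<\tau$, \emph{class $j$} is the set of positive integers $n\equiv j\pmod\tau$. Its indicator is the trigonometric sum $e_j=\frac1\tau\sum_{\zeta^\tau=1}\zeta^{-j}\zeta^x$. We write $\inf_j$ and $\sup_j$ for the infimum and supremum over class $j$.

\begin{definition}\label{def:types}
We call $\hat f\in\hat V$ \emph{null} on class $j$ if $e_j\hat f=0$. Otherwise let $T$ be the leading coefficient of $e_j\hat f$. On class $j$ we call $\hat f$
\begin{itemize}
\item \emph{definite} if $\inf_jT>0$ or $\sup_jT<0$;
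\item \emph{indefinite} if $\inf_jT<0<\sup_jT$;
\item \emph{tangent} if $\inf_jT=0$ or $\sup_jT=0$.
\end{itemize}
Put $s_j(\hat f)=0$ in the null case. In the definite and tangent cases, let $s_j(\hat f)$ be the common sign of the non-zero values of $T$. If $\hat f$ is indefinite on no class, put $s(\hat f)=(s_0(\hat f),\dots,s_{\tau-1}(\hat f))$.
\end{definition}

For $\hat f=\sum_gT_g\,g\in\hat V_\per$, every $T_g$ has period $\tau$. Such an $\hat f$ is null or definite on each class, and its signs follow a \emph{lexicographic rule}: $s_j(\hat f)$ is the sign of the first non-zero value of $T_g$ on class $j$, with $g$ taken in decreasing order.

Let $S$ be the set of shortest ultimate signs of the non-zero solutions, where a solution with no ultimate sign contributes the symbol $\bot$. Theorem~\ref{thm:main} below determines $S$ completely.

\begin{corollary}\label{cor:S}
The words in $S$ are exactly the shortest periods of the words $s(\hat f)$ with $\hat f\in\hat V_\per\setminus\{0\}$. In particular, their lengths divide $\tau$. We have $\bot\in S$ if and only if $\hat V_\osc\ne0$. The set $S$ is computable from $P_0,\dots,P_{r-1}\in\Alg(x)$.
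\end{corollary}

Call the recurrence \emph{resonant} if $|E_k|=|E_{k'}|$ for some $E_k$ with periodic phase and some $E_{k'}$ with oscillating phase.

\begin{theorem}\label{thm:main}
For every recurrence \eqref{eq:rec} there is a linear isomorphism $\Sigma\colon\hat V\to V$ such that the following hold for all $\hat f\in\hat V$ and $f=\Sigma\hat f$.
\begin{enumerate}[(I)]
\item If $\hat f$ is null or definite on every class, then $f$ has the ultimate sign $s(\hat f)$.
\item If $\hat f$ is indefinite on some class, then $f$ has no ultimate sign.
\item In the remaining case, $f$ either has the ultimate sign $s(\hat f)$ or has none.
\item The set of $\hat f$ in case (I) with a given $s(\hat f)$, the set in case (II) and the set in case (III) are semialgebraic. The last has dimension less than $r$, and is empty unless the recurrence is resonant.
\end{enumerate}
\end{theorem}

We call the solutions in case (III) \emph{tangent solutions}. For a non-resonant recurrence there are none, so the theorem gives the entire partition of $V$ up to a linear change of coordinates. As with the critical lines in \cite{HK25}, no closed form for this change of coordinates is asserted.

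\begin{example}[Order two]
Since $\dim\hat V_\osc$ is even, no second-order recurrence is resonant. Either $\hat V=\hat V_\osc$ and $S=\{\bot\}$, which is Part (V) of the main theorem of \cite{HK25}, or the lexicographic rule applies to all solutions. The phases $(\pm1)^x$ lead to Parts (I)--(III) there. If the phases are $\zeta^x$ and $\bar\zeta^x$ with $\zeta\notin\R$, write $\hat y_1=\zeta^xgu$ with a monomial $g$ and $u=1+\cdots$. For $\hat f=\re(b\hat y_1)$ the sign $s_j$ is that of $\re(b\zeta^j)$ when this is non-zero. Otherwise it is that of the leading coefficient of $-\im(b\zeta^j)\im u$. This yields the sectors of Part (IV). Their boundary rays are all attached on the same side, unless $u$ is real, in which case the rays have zeros in their ultimate signs.
\end{example}

\begin{example}
The recurrence $f(n+3)=f(n)+f(n+1)/(n+1)^2$ has the formal solutions $\zeta^x(1+O(1/x))$ with $\zeta^3=1$. The constant terms $c_0,c_1,c_2$ of $\hat f$ on the three classes are coordinates on $\hat V$. If $c_j=0$, the recurrence gives $s_j=-s_{j+1}$, with indices taken modulo $3$. So $s_j$ is the sign of the first non-zero entry of $(c_j,-c_{j+1},c_{j+2})$. The eight words in $\{+,-\}^3$ occur on the eight octants, and this rule assigns every face and edge to one of them.
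\end{example}

Over $\Q(x)$ the lengths are bounded in terms of $r$. Let $\varphi$ be Euler's function. Let $\psi(m)$ be the sum of $\varphi(q)$ over the prime powers $q\ne2$ in the prime factorisation of $m$.

\begin{corollary}\label{cor:length}
Let $r\ge2$. A positive integer $\ell$ is the length of the shortest ultimate sign of a solution of some recurrence of order $r$ over $\Q(x)$ if and only if $\psi(\ell/\gcd(\ell,2))\le r$.
\end{corollary}

Thus order three allows the same lengths $1,2,3,4,6,8,12$ as order two. Orders four and five add exactly $5,10,16,20,24$.

\subsubsection{Third-order recurrences}

Let $r=3$. If $\hat V_\osc=0$, the lexicographic rule decides every solution. Otherwise $\hat V_\per$ is a line with phase $(\pm1)^x$. After multiplying the solutions by $(-1)^n$ if necessary, we may take this phase to be $1$. Choose a real formal solution $\hat y_0$ with leading term $g_0$, and a formal solution $\hat y_1$ with oscillating phase $\omega$ and leading term $\omega g_1$. We give $\Sigma(a\hat y_0+\re(b\hat y_1))$ the coordinates $(a,b)\in\R\times\C$. Here $S=\{(+),(-),\bot\}$, so it suffices to describe the set $I$ of solutions with ultimate sign $(+)$.

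\begin{theorem}\label{thm:three}
If $g_0\succ g_1$, then $I=\{a>0\}$. If $g_0\prec g_1$, then $I=\{a>0,\ b=0\}$. If $g_0=g_1$, then $I$ is the open cone $\{a>|b|\}$ together with the open rays through $(1,b)$ for $b$ in a subset $B$ of the unit circle. In this last case put $\hat H=\hat y_0^2-\hat y_1\overline{\hat y_1}$.
\begin{enumerate}[(1)]
\item If $\hat H$ has positive leading coefficient, then $B$ is the whole circle.
\item If $\hat H=0$, then $B$ has at most countable complement.
\item If $\hat H$ has negative leading coefficient, then $B$ is meagre. If moreover the leading monomial of $\hat H$ is $O(g_0^2x^{-2-\varepsilon})$ for some $\varepsilon>0$, then $B$ has full measure.
\end{enumerate}
\end{theorem}

\begin{example}
Let $\lambda=(3+4\ii)/5$, which is not a root of unity. Put $L=\sigma^2-\frac65\sigma+1$ and $\rho=L(1-x^{-3})\in\Q(x)$. The third-order operator $(\sigma-\rho(x+1)/\rho(x))L$ annihilates $\hat y_0=1-x^{-3}$ and $\hat y_1=\lambda^x$, and it meets our assumptions after a shift of the index. Here $\hat H\sim-2x^{-3}$, so $B$ is meagre and of full measure. Hence $I$ is not semialgebraic, and case (III) cannot be removed from Theorem~\ref{thm:main}.
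\end{example}

\subsection{Computing the ultimate sign}

\begin{theorem}\label{thm:alg}
There is a partial algorithm with the following behaviour. Its input consists of $r$, coefficients $P_0,\dots,P_{r-1}\in\Alg(x)$, and the initial value in $\Alg^r$ of a solution $f$.
\begin{enumerate}[(1)]
\item If $f$ has a stable ultimate sign, it outputs this sign and an index at which $f$ has it.
\item Otherwise it either reports correctly that $f$ has no ultimate sign, or runs forever.
\item For each recurrence, the initial values on which it runs forever lie in the zero set of a non-zero real polynomial.
\end{enumerate}
\end{theorem}

Whenever the algorithm halts, positivity and ultimate positivity of $f$ are decided, since only finitely many terms remain to be inspected.

\subsection{Thresholds for stable positivity}

Hagihara \cite[\S3.1]{Hag26} studies the recurrence
\begin{equation}\label{eq:third}
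f(n+3)=f(n+2)+P(n)f(n+1)+Q(n)f(n).
\end{equation}
Let $P=p_0+p_1/x+p_2/x^2+O(x^{-3})$. Suppose that $p_0<1$, and that $(p_0,p_1,p_2)\ge(-\frac13,0,-\frac19)$ lexicographically. Put
\[
\delta=\sqrt{1+3p_0},\qquad a=\tfrac13(1+\delta),\qquad D=Q-(a^3-a^2-aP).
\]
Limits are taken in $[-\infty,\infty]$ as $x\to\infty$.

\begin{theorem}\label{thm:threshold}
Under these assumptions, \eqref{eq:third} has a solution with the stable ultimate sign $(+)$ if and only if
\[
\begin{cases}
\lim x^2D\ge-\dfrac{(a\delta+p_1)^2}{4\delta}&\text{when }p_0>-\frac13,\\[2mm]
\lim xD\ge0&\text{when }p_0=-\frac13,\ p_1>0,\\[1mm]
\lim x^3D\ge-\dfrac{p_2}3-\dfrac{2(1+9p_2)^{3/2}}{81\sqrt3}&\text{when }p_0=-\frac13,\ p_1=0 .
\end{cases}
\]
\end{theorem}

The ``if'' part is Hagihara's theorem, rewritten in terms of $D$. The converse is proved in \cite{Hag26} for a subclass with $-\frac14\le p_0\le0$ and is conjectured there in general. As worded, the conjecture also asserts that no such solution exists when $P$ violates the lower bound above. That part is false. For $P=-1$ and $Q=6$ the characteristic polynomial is $(t-2)(t^2+t+3)$, so $2^n$ has the stable ultimate sign $(+)$.

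\section{Proof of the Main Results}

We prove Theorem~\ref{thm:main}, Corollary~\ref{cor:S} and Theorem~\ref{thm:alg} from a few lemmas, whose proofs are collected in Section~\ref{sec:lemmas}. We write $F(n)=(f(n),\dots,f(n+r-1))^{\mathsf T}$, so that \eqref{eq:rec} reads $F(n+1)=M(n)F(n)$ with the companion matrix $M$.

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:S}}

A \emph{germ} is a complex sequence considered only for large $n$. It is \emph{flat} if it is $O(n^{-K})$ for every $K$, and $\F$ denotes the space of flat germs. A germ $h$ \emph{has the expansion} $Eu\in E\K$ if, for every $K$, we have $h/E-\tilde u=O(n^{-K})$ for all sufficiently long truncations $\tilde u$ of $u$. Expansions are compatible with products, the shift and conjugation.

\begin{lemma}\label{lem:sum}
There is a $\C$-linear map $\Sigma$ from $\mathcal U$ to germs such that $\Sigma(Eu)$ has the expansion $Eu$ for all $E$ and $u$. It can be chosen to commute with the shift, with conjugation, and with multiplication by rational functions and by periodic phases.
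\end{lemma}

If $|E'|\prec|E|$, then $E'/E$ is flat. Consequently, if no monomial larger than $g$ occurs in $\hat f$, and $T$ is its coefficient at $g$, then
\begin{equation}\label{eq:lead}
(\Sigma\hat f)(n)=g(n)\,(T(n)+o(1)).
\end{equation}
The second lemma is a version of the Kronecker--Weyl theorem. Because of the phases $x^{\ii\beta}$, it uses logarithmic means.

\begin{lemma}\label{lem:mean}
\begin{enumerate}[(1)]
\item For a trigonometric sum $T$, the mean $\langle T\rangle=\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^NT(n)/n$ exists and equals the coefficient of the phase $1$ in $T$.
\item Let $\omega_1,\dots,\omega_d$ be phases and $C$ a residue class of positive integers. The closure of $\{(\omega_1(n),\dots,\omega_d(n)):n\in C\}$ is a compact semialgebraic set, computable if the phases have algebraic parameters. Each of its points is a limit along some sequence $n\to\infty$ in $C$.
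\end{enumerate}
\end{lemma}

By (1), $\langle|T|^2\rangle>0$ when $T\ne0$, so $T(n)$ does not tend to $0$. By (2), the infimum and supremum of a real $T$ on $C$ equal its lower and upper limits on $C$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Sigma$ from Lemma~\ref{lem:sum}. It is injective by \eqref{eq:lead}. It sends formal solutions to germs of solutions, and each such germ extends backwards to a unique complex solution. The $\hat y_k$ are linearly independent, so by counting dimensions they span the formal solutions. As $\Sigma$ commutes with conjugation, it induces an isomorphism $\hat V\to V$.

Fix $\hat f\in\hat V$ and a class $j$. We have $e_jf=\Sigma(e_j\hat f)$ as germs. If $\hat f$ is null on class $j$, then $f$ eventually vanishes there. Otherwise let $g$ and $T$ be the leading monomial and coefficient of $e_j\hat f$. Then $f(n)=g(n)(T(n)+o(1))$ on class $j$. This proves (I).

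Split $T=T_\per+T_\osc$ according to phases. Multiplication by $e_j$ respects this splitting and fixes $T$. So $T_\per$ has period $\tau$ and is supported on class $j$, which means $T_\per=ce_j$ for some $c\in\R$. Let $C$ be a residue class inside class $j$ whose modulus $\ell$ is a multiple of $\tau$, and let $e_C$ be its indicator. All phases in $e_CT_\osc$ are oscillating, so
\begin{equation}\label{eq:c}
\langle e_CT\rangle=c/\ell .
\end{equation}
We use two observations, and their counterparts with the signs reversed.
\begin{enumerate}[(a)]
\item If $T$ is non-negative and not identically zero on $C$, then $c>0$. Indeed, $0<\langle e_CT^2\rangle\le(\sup T)\langle e_CT\rangle$.
\item If $T$ takes a positive value on $C$, then $f$ is positive infinitely often on $C$, by Lemma~\ref{lem:mean}(2).
\end{enumerate}

Suppose that $f$ has an ultimate sign. We may take its length $\ell$ to be a multiple of $\tau$. By (b), $T$ does not take both signs on any one $C$ of modulus $\ell$. Since $T\neq0$, (a) gives $c\ne0$. By \eqref{eq:c}, $T$ then takes a value of sign $\sgn c$ on every $C$, and hence no value of the opposite sign. So $\hat f$ is not indefinite on class $j$, and $s_j(\hat f)=\sgn c$. By (b), $f$ eventually has this sign on every $C$. This proves (II) and (III).

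For (IV), note that the finite-dimensional space $e_j\hat V$ has only finitely many leading monomials. The leading coefficient of $e_j\hat f$ is the first non-zero one among its coefficients at these monomials, and each of them is linear in $\hat f$. By Lemma~\ref{lem:mean}(2), $\inf_j$ and $\sup_j$ of such a coefficient are extrema of a linear form over a fixed compact semialgebraic set. By the Tarski--Seidenberg theorem, every condition in Definition~\ref{def:types} is therefore semialgebraic.

Finally, let $\hat f$ be tangent on class $j$. By (a), $c$ is non-zero and has the sign $s_j(\hat f)$. For $\varepsilon>0$ the leading coefficient of $e_j(\hat f+\varepsilon\hat f_\per)$ is $T+\varepsilon ce_j$, so $\hat f+\varepsilon\hat f_\per$ is definite on class $j$. Thus the semialgebraic set of those $\hat f$ that are tangent on class $j$ has empty interior, and so has dimension less than $r$. Moreover $T_\per$ and $T_\osc$ are both non-zero, so the recurrence is resonant.
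\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:S}]
By (I), every $s(\hat f)$ with $\hat f\in\hat V_\per$ occurs. Conversely, let $f\neq0$ have an ultimate sign. On a null class, $\hat f_\per$ is also null. On any other class we found $c\ne0$, so $e_j\hat f_\per$ has the leading coefficient $ce_j$. Hence $\hat f_\per\neq0$ and $s(\hat f)=s(\hat f_\per)$. It also follows that no non-zero element of $\Sigma\hat V_\osc$ has an ultimate sign. If $\hat V_\osc=0$, then (I) applies to all solutions.

To compute $S$, we must know how many terms of the formal solutions to inspect. Compute row vectors $v_i$ over $\Alg(x)$ with $f(n+i\tau)=v_i(n)F(n)$. Let $v_\rho$ be the first one that depends linearly on $v_0,\dots,v_{\rho-1}$ over $\Alg(x)$. For large $n$, the linear forms $f(n),f(n+\tau),\dots,f(n+(\rho-1)\tau)$ on $V$ are independent, and their vanishing forces $f(n+i\tau)=0$ for all $i\geq0$. Their common kernels have codimension $\rho$ and increase as $n$ increases in class $j$, so they are eventually equal. Hence the map $\hat f\mapsto e_j\hat f$ has rank $\rho$.

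Now delete from $e_j\hat f$ all terms whose exponent $\gamma$ is below $-t$. Increase $t$ until this truncated map also has rank $\rho$, and thus the same kernel. For each value of $|E|$, the part of $\hat f$ with that $|E|$ is itself in $\hat V$. If its product with $e_j$ is non-zero, it therefore survives the truncation. So the truncation retains the leading term of $e_j\hat f$. On $\hat V_\per$, the sign $s_j$ is thus the sign of the first non-zero member of a computed finite list of linear forms with algebraic coefficients. Whether a given word of length $\tau$ occurs is then decidable in the theory of real closed fields.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

Let $g^*$ be the largest of the leading monomials of $\hat y_1,\dots,\hat y_r$. For $f=\Sigma\hat f$, let $T_f$ be the coefficient of $\hat f$ at $g^*$, which may be zero. It is linear in $f$, and $f/g^*-T_f\to0$ by \eqref{eq:lead}.

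\begin{lemma}\label{lem:stable}
\begin{enumerate}[(1)]
\item For each $j$, the sets $\{f:\inf_jT_f=0\}$ and $\{f:\sup_jT_f=0\}$ are semialgebraic and have empty interior.
\item A solution $f$ has a stable ultimate sign if and only if, for every $j$, either $\inf_jT_f>0$ or $\sup_jT_f<0$.
\item Some solution has the stable ultimate sign $(+)$ if and only if some real formal solution with phase $1$ has the leading monomial $g^*$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:eff}
From the input of Theorem~\ref{thm:alg} and a rational $\varepsilon>0$, one can compute an index $N$ and a real trigonometric sum $\tilde T$, with algebraic coefficients and parameters, such that $|f(n)/g^*(n)-\tilde T(n)|\le\varepsilon$ for all $n\ge N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute $\tau$ by Fact~\ref{fact}. Then do the following for $\varepsilon=1,\frac12,\frac14,\dots$.
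\begin{enumerate}
\item Compute $N$ and $\tilde T$ by Lemma~\ref{lem:eff}. Compute $\inf_j\tilde T$ and $\sup_j\tilde T$ for all $j$, by Lemma~\ref{lem:mean}(2) and quantifier elimination.
\item If every $j$ satisfies $\inf_j\tilde T>\varepsilon$ or $\sup_j\tilde T<-\varepsilon$, output the corresponding signs and $N$.
\item If some $j$ satisfies $\inf_j\tilde T<-\varepsilon$ and $\sup_j\tilde T>\varepsilon$, report that there is no ultimate sign.
\end{enumerate}
We have $\limsup|T_f-\tilde T|\le\varepsilon$, so $|T_f-\tilde T|\le\varepsilon$ everywhere by Lemma~\ref{lem:mean}(2). An output in step~2 is clearly correct, and by Lemma~\ref{lem:stable}(2) the algorithm stops there exactly when $f$ has a stable ultimate sign. It stops in step~3 exactly when $\inf_jT_f<0<\sup_jT_f$ for some $j$. In that case the report is correct by Theorem~\ref{thm:main}(II). If it never stops, then $f$ lies in one of the finitely many sets of Lemma~\ref{lem:stable}(1). A semialgebraic set with empty interior lies in the zero set of a non-zero polynomial.
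\end{proof}

\subsection{Proof of the lemmas}\label{sec:lemmas}

For an exponential part $d$, the quantity $\log|d(n+1)/d(n)|$ is either identically zero or asymptotic to a non-zero multiple of $\log n$ or of $n^{q-1}$ with $0<q\le1$. Hence there are two possibilities:
\begin{equation}\label{eq:dich}
\begin{gathered}
|d|\text{ is eventually non-decreasing, or}\\
|d|\text{ is eventually decreasing and }d(n)/d(\lceil n/2\rceil)\text{ is flat.}
\end{gathered}
\end{equation}
When the parameters of $d$ are algebraic, the implied thresholds and constants are computable.

Lemmas~\ref{lem:sum} and~\ref{lem:eff} both rest on making the recurrence nearly diagonal. In the setting of Fact~\ref{fact}, let $\tilde u_k$ be germs approximating $u_k$, and put $\tilde y_k=E_k\tilde u_k$. Define
\[
U(n)=\left(\frac{\tilde y_k(n+i)}{E_k(n)}\right)_{i,k},\qquad
\Lambda(n)=\operatorname{diag}\left(\frac{E_k(n+1)}{E_k(n)}\right),
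\]
and $R(n)=U(n+1)^{-1}M(n)U(n)-\Lambda(n)$. We use the maximum norm on vectors and the induced norm on matrices.

\begin{lemma}\label{lem:diag}
\begin{enumerate}[(1)]
\item If each $\tilde u_k$ has the expansion $u_k$, then $U$ and $U^{-1}$ are polynomially bounded and $R$ is flat.
\item Let the $P_i$ lie in $\Alg(x)$ and let $K$ be given. One can compute truncations $\tilde u_k$ of $u_k$, as long as desired, and an index $N$ such that $U(n)$ is invertible and $\|R(n)\|\le n^{-K}$ for all $n\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The entries of $U$ have expansions in $\K$, and $\det U$ has the non-zero expansion $\det(\sigma^i\hat y_k)/(E_1\cdots E_r)$. So $U$ and $U^{-1}$ are polynomially bounded. The residual $M(n)U(n)-U(n+1)\Lambda(n)$ vanishes outside its last row. The $k$th entry of that row is
\[
\Bigl(\sum_iP_i(n)\tilde y_k(n+i)-\tilde y_k(n+r)\Bigr)\Big/E_k(n).
\]
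This has the expansion $0$, so it is flat. Hence $R$ is flat.

(2) As the truncations get longer, the entries of $U$ stay below a fixed power of $n$, the leading term of $\det U$ stabilises, and the residual becomes smaller than any prescribed power of $n$. So $R=o(n^{-K})$ for long enough truncations.

This can be certified. For fixed truncations, $\det U(x+1)$ and the entries of $\det U(x+1)\,R(x)$ are finite sums of terms $x^\gamma(\log x)^l\,\Phi(x^{-1/p})$. Each $\Phi$ is a convergent power series built from rational functions, binomial series, $\log(1+z)$ and $\exp$. Its coefficients are algebraic and computable, and Cauchy's estimates give computable tail bounds. Search, by dovetailing over truncations, for a non-zero leading term of the determinant such that the expansion of $R$ has only exponents below $-K$. This is a condition on finitely many coefficients, and the search succeeds. The tail bounds then give $N$.
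\end{proof}

Let $E$ be an exponential part and $\mathbf e$ the last unit vector. The substitution $F(n)=E(n)U(n)w(n)$ turns $F(n+1)=M(n)F(n)+h(n)\mathbf e$ into
\begin{equation}\label{eq:w}
w_k(n+1)=\frac{d_k(n+1)}{d_k(n)}\,w_k(n)+\bigl(R_E(n)w(n)+b(n)\bigr)_k ,
\end{equation}
where
\[
d_k=\frac{E_k}{E},\qquad R_E(n)=\frac{E(n)}{E(n+1)}R(n),\qquad b(n)=\frac{h(n)}{E(n+1)}U(n+1)^{-1}\mathbf e .
\]

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Let $\mathcal D=\C(x)[\sigma]$ be the ring of recurrence operators, and let $\mathcal A_E$ be the space of germs having an expansion in $E\K$.

\emph{Step 1: taking expansions gives an exact sequence of left $\mathcal D$-modules}
\begin{equation}\label{eq:exact}
0\to E\F\to\mathcal A_E\to E\K\to0 .
\end{equation}
Only surjectivity needs an argument, which is Borel's. Group the terms of $u\in\K$, in order, into finite sums $t_0,t_1,\dots$ with $t_i=o(x^{-i})$ for $i\ge1$. Choose $N_1<N_2<\cdots$ with $|t_i(n)|\le n^{-i}$ for $n\ge N_i$. Then $E(n)\bigl(t_0(n)+\sum_{i:N_i\le n}t_i(n)\bigr)$ has the expansion $Eu$.

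\emph{Step 2: every non-zero $L\in\mathcal D$ maps $E\F$ onto itself.}
The shift and the non-zero rational functions act bijectively on $E\F$. So we may assume that $L=\sigma^r-\sum_{i<r}P_i\sigma^i$ with $r\ge1$, $P_i\in\C(x)$ and $P_0\ne0$. Let $h\in E\F$. By Step~1 and Lemma~\ref{lem:diag}(1), the equation $Lf=h$ becomes \eqref{eq:w} with $R_E$ and $b$ flat, and it suffices to find a flat solution $w$.

Choose $N$ so that all $|d_k|$ are monotone from $N$ on and $\sum_{n\ge N}\|R_E(n)\|<1$. For a summable vector sequence $v$ on $n\ge N$, put
\[
(\mathcal Gv)_k(n)=
\begin{cases}
\displaystyle-\sum_{m\ge n}\frac{d_k(n)}{d_k(m+1)}v_k(m)&\text{if $|d_k|$ is non-decreasing},\\[4mm]
\displaystyle\sum_{m=N}^{n-1}\frac{d_k(n)}{d_k(m+1)}v_k(m)&\text{otherwise}.
\end{cases}
\]
All these quotients have modulus at most $1$. So $w\mapsto\mathcal G(R_Ew+b)$ is a contraction on the bounded sequences. Its fixed point $w$ solves \eqref{eq:w}, and $v=R_Ew+b$ is flat. Sums of the first kind are then flat. In a sum of the second kind, the terms with $m\ge\lceil n/2\rceil$ have a flat total, and the others contribute $O(|d_k(n)/d_k(\lceil n/2\rceil)|)$, which is flat by \eqref{eq:dich}. Thus $w=\mathcal Gv$ is flat.

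\emph{Step 3: the sequence \eqref{eq:exact} splits.}
By Euclidean division, every non-zero left ideal of $\mathcal D$ has the form $\mathcal DL$. A homomorphism $\mathcal DL\to E\F$ with $L\mapsto h$ extends to $\mathcal D$ by $1\mapsto f$, where $Lf=h$ as in Step~2. By Baer's criterion \cite[\S3]{Lam99}, $E\F$ is an injective $\mathcal D$-module. So there is a $\mathcal D$-linear section $\Sigma_E\colon E\K\to\mathcal A_E$.

\emph{Step 4: assembling the sections.}
Choose one $E$ in each coset of the subgroup of periodic phases, and set $\Sigma_0(\zeta^xEu)=\zeta^n\,\Sigma_E(Eu)$. This defines a linear map on $\mathcal U$. It commutes with the shift, because the shift multiplies both $\zeta^x$ and $\zeta^n$ by $\zeta$. So it has all the required properties except possibly the one about conjugation. The same is true of $\Sigma_1\hat f=\overline{\Sigma_0\overline{\hat f}}$. The average $\Sigma=\frac12(\Sigma_0+\Sigma_1)$ has them all.
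\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
(1) It suffices to show that the partial sums of $\omega(n)/n$ are bounded for each phase $\omega\ne1$. Write $\omega(x)=\kappa^xe^{\ii\phi(x)}$ with $|\kappa|=1$ and a real function $\phi=\sum b_qx^q+\beta\log x$. The function $h(x)=e^{\ii\phi(x)}/x$ satisfies $h'(x)=O(x^{-1-\eta})$ for some $\eta>0$. If $\kappa\ne1$, Abel summation gives the claim. If $\kappa=1$, then $\phi\ne0$, and the partial sums differ boundedly from
\[
\int h(x)\,dx=\int\frac{d(e^{\ii\phi(x)})}{\ii x\phi'(x)} .
\]
Since $1/(x\phi'(x))$ is eventually monotone and bounded, integration by parts shows that this integral is bounded.

(2) Let $\ell$ be the modulus of $C$, and add the phase $\omega_0=e^{2\pi\ii x/\ell}$. Let $Z\subseteq\Z^{d+1}$ be the lattice of all $m$ with $\prod\omega_k^{m_k}=1$. Let $\mathbb T$ be the group of $z\in\C^{d+1}$ with all $|z_k|=1$ and $\prod z_k^{m_k}=1$ for all $m\in Z$. It is compact and semialgebraic, and contains every point $\omega(n)=(\omega_0(n),\dots,\omega_d(n))$.

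A character $z\mapsto\prod z_k^{m_k}$ is trivial on $\mathbb T$ exactly when $m\in Z$. So by (1), its mean along $\omega(n)$ equals its Haar integral over $\mathbb T$. By the Stone--Weierstrass theorem, the same holds for all continuous functions. Hence $\omega(n)$ visits each non-empty open subset of $\mathbb T$ infinitely often. The condition $n\in C$ fixes $z_0$ and so selects an open and closed part of $\mathbb T$. The projection of this part is the required set.

Finally, $Z$ is defined by multiplicative relations among the numbers $\kappa$, and by linear relations among the $b_q$ and among the $\beta$. For algebraic parameters the former are computable by \cite{Mas88}, and the latter by linear algebra.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Fix $f$ and $j$, and scale some $\hat y_k$ to have the leading term $\omega g^*$. Choose a sequence $n\to\infty$ in class $j$ along which $T_f(n)\to\inf_jT_f$ and $\omega(n)$ converges, say to $z$. For $h=-\Sigma\re(\bar z\hat y_k)$ we have $T_h(n)\to-1$ along this sequence. Therefore
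\begin{equation}\label{eq:pert}
\inf\nolimits_jT_{f+\varepsilon h}\le\inf\nolimits_jT_f-\varepsilon\qquad\text{for all }\varepsilon>0 .
\end{equation}
The symmetric statement holds for $\sup_j$.

(1) The sets are semialgebraic by Lemma~\ref{lem:mean}(2), and have empty interior by \eqref{eq:pert}.

(2) The condition is open, and it determines the ultimate sign. Conversely, let $f$ have a stable ultimate sign. By Theorem~\ref{thm:main}, we may take it to be of length $\tau$. If its $j$th entry is $+$ or $0$, then $\inf_jT_{f'}\ge0$ for all $f'$ near $f$, so $\inf_jT_f>0$ by \eqref{eq:pert}. The entry $-$ is treated symmetrically.

(3) Such a formal solution, suitably scaled, gives $T_f=1$. Conversely, a stable sign $(+)$ gives $\inf T_f>0$ by (2), so $\langle T_f\rangle>0$. Then the component of $\hat f$ with phase $1$ has the leading monomial $g^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eff}]
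Compute $g^*=Gx^\gamma\log^lx$, where $G$ is the largest of the $|E_k|$, and let $J=\{k:|E_k|=G\}$. Choose an integer $K\ge2$ such that $u_k/x^\gamma=O(x^{K-2})$ for every $k$. Use \eqref{eq:w} with $E=G$ and $h=0$. By Lemma~\ref{lem:diag}(2) and \eqref{eq:dich}, we can compute truncations $\tilde u_k$ that contain the leading terms, and an index $N_0\geq2$ from which $U(n)$ is invertible, $\|R_G(n)\|\le n^{-K}$, and every $|d_k|$ is non-increasing.

Each $w(n)$ can be computed to any precision from the initial value. Since $\|w(n+1)\|\le(1+n^{-K})\|w(n)\|$, we can compute a bound $B$ for $\|w(n)\|$ on $n\ge N_0$.

For $k\in J$, the sequence $d_k$ is a phase, and $w_k(n)/d_k(n)$ changes by at most $Bn^{-K}$ in each step. It therefore converges at a computable rate to a computable number $c_k$. For $k\notin J$ and $n\ge2N_0$, iterating \eqref{eq:w} from $\lceil n/2\rceil$ gives
\[
|w_k(n)|\le B\left|\frac{d_k(n)}{d_k(\lceil n/2\rceil)}\right|+B\sum_{m\ge n/2}m^{-K}=O(n^{1-K}),
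\]
with a computable constant. The first row of $F=GUw$ reads
\[
\frac{f(n)}{g^*(n)}=\sum_{k=1}^r\frac{\tilde u_k(n)}{n^\gamma\log^ln}\,w_k(n).
\]
The terms with $k\notin J$ are $O(1/n)$, with computable constants. For $k\in J$, the explicit fraction converges at a computable rate to an algebraic number $b_k$. So $f/g^*-\sum_{k\in J}b_kc_kd_k$ tends to $0$ at a computable rate. Replace each $b_kc_k$ by a close enough element of $\Q(\ii)$, and take the real part of the sum as $\tilde T$.
\end{proof}

\section{Proof of the Other Results}

\subsection{Proof of Corollary~\ref{cor:length}}

Inequalities like the following are known in the study of degenerate recurrences; see \cite{Dub12,Dub17} and the references there. We include a proof of the form that we need.

\begin{lemma}\label{lem:galois}
Let $\lambda\ne0$ be algebraic of degree $d$. Let $W$ be the group generated by those quotients $\lambda'/\lambda$, with $\lambda'$ conjugate to $\lambda$ over $\Q$, that are roots of unity. Then $m=|W|$ satisfies $\varphi(m)\le d$.
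\end{lemma}

\begin{proof}
Let $\mathfrak G$ be the Galois group of the normal closure of $\Q(\lambda)$. Its action on $W$ gives a surjection $\kappa\colon\mathfrak G\to(\Z/m\Z)^\times$. Let $H$ and $H'$ be the stabilisers of $\lambda$ and $\lambda^m$, and put $N=H'\cap\ker\kappa$. The map $\nu\mapsto\nu(\lambda)/\lambda$ is a homomorphism $N\to W$ with kernel $H\cap\ker\kappa$. Let $t$ be the order of its image.

Take $h\in H$ and $\gamma\in H'$, and write $\gamma(\lambda)=\xi\lambda$. The commutator $\nu=h\gamma h^{-1}\gamma^{-1}$ lies in $N$ and sends $\xi\lambda$ to $\xi^{\kappa(h)}\lambda$. So $\xi^{\kappa(h)-1}=\nu(\lambda)/\lambda$ lies in the image. These $\xi$ generate $W$, so $\kappa(h)\equiv1\pmod{m/t}$. Thus $|\kappa(H)|\le t$, and
\[
|H|\le t\,|H\cap\ker\kappa|=|N|\le|\ker\kappa| .
\]
Passing to indices in $\mathfrak G$ gives $d\ge\varphi(m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
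\emph{Necessity.} By Fact~\ref{fact}, the $\lambda_k$ are the non-zero roots of the edge polynomials of a Newton polygon. So they are the roots of a polynomial of degree $r$ over $\Q$. Let its distinct irreducible factors have degrees $d_1,d_2,\dots$. The number $m$ of Lemma~\ref{lem:galois} is the same for conjugate numbers, so the $i$th factor determines a number $m_i$.

If $E_k$ has the periodic phase $\zeta^x$, then $\zeta^2=\lambda_k/\bar\lambda_k$ has order dividing some $m_i$. Since $\ell$ divides $\tau$, the number $\ell/\gcd(\ell,2)$ divides the least common multiple of the $m_i$. The function $\psi$ is monotone under divisibility and subadditive under least common multiples. Also $\psi\le\varphi$, because a sum of numbers $\ge2$ is at most their product. Hence
\[
\psi(\ell/\gcd(\ell,2))\le\sum\varphi(m_i)\le\sum d_i\le r .
\]

\emph{Sufficiency.} We use integer sequences that satisfy recurrences with constant rational coefficients. Multiplying the operator by $\sigma-1$ raises the order, so it is enough to achieve order at most $r$.

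For a power $q\ge3$ of a prime $p$, let $v_q(n)$ be $1$ if $n\equiv0$, $-1$ if $n\equiv q/p\pmod q$, and $0$ otherwise. It is annihilated by the cyclotomic operator $\sum_{i<p}\sigma^{iq/p}$ of order $\varphi(q)$, and its shortest ultimate sign has length $q$. The sequences $1$, $(-1)^n$ and $v_4$ give $\ell=1,2,4$.

Suppose that an integer sequence $u$ has a shortest ultimate sign of length $k$ that contains a $0$, and that $q$ is coprime to $k$. The sign of $2u+v_q$ is that of $u$ where $u\ne0$, and that of $v_q$ elsewhere. So it has an ultimate sign of length $kq$, containing a $0$. Restricting to a class modulo $q$ on which $v_q=0$ shows that the shortest length is divisible by $k$. Restricting to a class modulo $k$ on which $u$ eventually vanishes shows that it is divisible by $q$. Thus we can multiply the length by $q$ at the cost of $\varphi(q)$ in the order. Starting from $u=0$, we obtain every odd $\ell\geq3$ in order $\psi(\ell)$.

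Now let $\ell=2m$ with $m\ge3$. Write $m=m_0q_1\cdots q_t$ with pairwise coprime factors, where the $q_i$ are odd prime powers and $m_0$ is a power of $2$ that is at least $4$, an odd prime power, or twice an odd prime power. Then $\psi(m)=\varphi(m_0)+\sum\varphi(q_i)$. With $\xi=e^{2\pi\ii/m_0}$, start from the integer sequence
\begin{align*}
u(n)&=-\operatorname{Tr}_{\Q(\xi)/\Q}\bigl((\xi-\xi^{-1})(1+\xi)^n\bigr)\\
&=4\sum_{\substack{0<k<m_0/2\\\gcd(k,m_0)=1}}\sin\frac{2\pi k}{m_0}\Bigl(2\cos\frac{\pi k}{m_0}\Bigr)^n\sin\frac{\pi kn}{m_0},
\end{align*}
which has order $\varphi(m_0)$. It vanishes when $m_0\mid n$, and otherwise the term $k=1$ eventually dominates. So its shortest ultimate sign is that of $\sin(\pi n/m_0)$, which has length $2m_0$ and contains a $0$. Adjoining $q_1,\dots,q_t$ gives the length $\ell$ in order $\psi(m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

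Here $\tau=1$, and the values of $\omega$ accumulate at every point of the unit circle by the proof of Lemma~\ref{lem:mean}(2). Theorem~\ref{thm:main} gives all the claims except (1)--(3). So let $g_0=g_1$, and put $y_k=\Sigma\hat y_k$. The exponential parts of $\hat y_0$ and $\hat y_1$ have the same absolute value $G$. The germ $y_0^2-|y_1|^2$ has the expansion $\hat H$, and $y_0\sim|y_1|\sim g_0$. The set $B$ consists of those $b$ that lie in only finitely many of the sets
\[
J_n=\{b:|b|=1,\ y_0(n)+\re(b\,y_1(n))\le0\}.
\]

(1) Eventually $y_0>|y_1|$, so $J_n$ is empty for large $n$.

(2) We show that $y_0=|y_1|$ eventually. Then $J_n$ is a single point for large $n$, and the claim follows. Let $Y_k(n)=(y_k(n),y_k(n+1),y_k(n+2))^{\mathsf T}$, and let $\hat Y_k$ be its formal counterpart. Put
\[
\hat Z=\hat Y_0\hat Y_0^{\mathsf T}-\hat Y_1\overline{\hat Y_1}^{\mathsf T},\qquad
Z=Y_0Y_0^{\mathsf T}-Y_1\overline{Y_1}^{\mathsf T}.
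\]
Both $Z$ and the entrywise image $\Sigma\hat Z$ solve $X(n+1)=M(n)X(n)M(n)^{\mathsf T}$, and both have the expansion $\hat Z$. Their difference $X$ is therefore a solution with entries in $G^2\F$. Let $Y=(Y_0,Y_1,\overline{Y_1})$. By Lemma~\ref{lem:diag}(1), $GY^{-1}$ is polynomially bounded. So the constant matrix $Y^{-1}X(Y^{-1})^{\mathsf T}$ is flat, and thus zero. The top left entry of $Z=\Sigma\hat Z$ gives $y_0^2-|y_1|^2=\Sigma\hat H=0$.

(3) For large $n$, the set $J_n$ is an arc of positive length centred at $-\overline{y_1(n)}/|y_1(n)|$. These centres accumulate at every point of the circle. So for each $N$, the union of the interiors of the $J_n$ with $n\ge N$ is open and dense. Hence $B$ is meagre. The length of $J_n$ is $2\arcsin\sqrt{1-y_0^2/|y_1|^2}$, which is $O(n^{-1-\varepsilon/2})$ under the additional hypothesis. The Borel--Cantelli lemma then shows that $B$ has full measure. \qed

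\subsection{Proof of Theorem~\ref{thm:threshold}}

Only necessity remains to be proved. Suppose that some solution has the stable ultimate sign $(+)$. By Lemma~\ref{lem:stable}(3), there is a real formal solution $\hat y$ with leading term $g^*$. Its exponential part is $\Gamma(x)^\mu\lambda^xe^{A(x)}$ with $\lambda>0$ and $A$ real.

If $Q\to+\infty$, the conditions hold. If $Q\to-\infty$, all roots of $t^3-t^2-Pt-Q$ satisfy $t^3\sim Q$, which contradicts $\lambda>0$ by Fact~\ref{fact}. So let $Q\to q_0\in\R$, and put $\chi(t)=t^3-t^2-p_0t-q_0$. By Fact~\ref{fact} and the maximality of $g^*$, we have $\mu=0$, and $\lambda$ is a root of $\chi$ of maximal modulus. The number $a$ is the larger root of $\chi'$, so $a\le\lambda$ by the Gauss--Lucas theorem. If $a<\lambda$, then $\lim D=-\chi(a)>0$ and the conditions hold. We may therefore assume that $\lambda=a$, and so $\lim D=0$.

Write $\hat y=a^x\hat h$ and $\Delta=\sigma-1$. Since $3a^2-2a=p_0$, the recurrence becomes
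\begin{equation}\label{eq:delta}
D\hat h=a^3\Delta^3\hat h+a^2\delta\,\Delta^2\hat h-a(P-p_0)\Delta\hat h .
\end{equation}
The leading monomial of $\hat h$ is $m=e^{A}x^\alpha\log^lx$ with $\alpha\in\R$. If $A\ne0$, write $A'(x)\sim vx^{-\kappa}$ with $v\in\R\setminus\{0\}$ and $0<\kappa<1$. Up to terms smaller than $x^{-k\kappa}m$ in the first case and $x^{-k}m$ in the second,
\[
\Delta^k\hat h=
\begin{cases}
v^kx^{-k\kappa}\,m&\text{if }A\ne0,\\
\alpha(\alpha-1)\cdots(\alpha-k+1)\,x^{-k}\,m&\text{if }A=0 .
\end{cases}
\]

\emph{The case $p_0>-\frac13$.} If $A\ne0$, then \eqref{eq:delta} gives $D\sim a^2\delta v^2x^{-2\kappa}$, so $x^2D\to+\infty$. If $A=0$, it gives
\[
\lim x^2D=\delta(a\alpha)^2-(a\delta+p_1)(a\alpha)\ge-\frac{(a\delta+p_1)^2}{4\delta}.
\]

\emph{The case $p_0=-\frac13$.} Now $a=\frac13$, $\delta=0$ and $\chi=(t-\frac13)^3$. So $E_k=3^{-x}e^{A_k}x^{\ii\beta_k}$ for $k=1,2,3$. The determinant $W$ in Fact~\ref{fact} satisfies $\sigma W=QW$, and $27Q=1+O(1/x)$. This forces $A_1+A_2+A_3=0$. By the maximality of $g^*$, we have $A\ge\re A_k$ eventually for each $k$. Hence either $A=0$ or $v>0$. Equation \eqref{eq:delta} reads
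\[
27D\hat h=\Delta^3\hat h-9(P+\tfrac13)\Delta\hat h .
\]

Let $p_1>0$. If $A=0$, then $D=O(x^{-2})$. If $v>0$, then $27D=v^3x^{-3\kappa}(1+o(1))+O(x^{-1-\kappa})$. In both cases $\lim xD\ge0$.

Let $p_1=0$. If $v>0$, then $27D\sim v^3x^{-3\kappa}$, so $x^3D\to+\infty$. If $A=0$, then $d=\lim x^3D$ is finite and $\alpha$ is a root of
\[
J(t)=t(t-1)(t-2)-9p_2t-27d .
\]
Suppose that $J$ has a non-real root $\alpha'$. Then $J(\alpha'-i)\ne0$ for all integers $i\ge1$, so we can solve successively for the coefficients of a formal solution $3^{-x}x^{\alpha'}(1+c_1/x+\cdots)$. The maximality of $g^*$ gives $\re\alpha'\le\alpha$. So, whether or not all its roots are real, $J$ has a real root of maximal real part. By the Gauss--Lucas theorem, this root is at least the larger critical point $t_+=1+\sqrt{(1+9p_2)/3}$. As $J$ increases on $[t_+,\infty)$, we obtain
\[
0\ge J(t_+)=-\frac{2(1+9p_2)^{3/2}}{3\sqrt3}-9p_2-27d ,
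\]
which is the required inequality. \qed

\end{document}
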